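\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Detecting Low-Degree Truncation without Hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether samples come from a known distribution
$P$ on $\R^n$ or from $P$ conditioned on an unknown degree-$d$ polynomial
threshold function. De, Li, Nadimpalli and Servedio solved it with $O(n^{d/2})$
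samples under three hypotheses: $P$ is a product distribution, $P$ is
hypercontractive, and the surviving set is not too small. We show which of these
hypotheses can be removed.
\begin{itemize}
\item For \emph{every} product distribution, with no moment assumption,
$O((n\log n)^{d/2})$ samples suffice when the surviving mass is bounded away
from $0$ and $1$. This is optimal, including the logarithm.
\item A weak form of hypercontractivity suffices on its own. It gives
$O(n^{d/2}/\eps^2)$ samples whenever mass at least $\eps$ is removed, with no
product structure and no lower bound on the surviving mass.
\item Neither of the other two hypotheses suffices on its own. Some non-product
distributions require $\widetilde\Omega(n^d)$ samples at surviving mass $1/2$.
For large $d$, some product distributions require $n^{0.503d}$ samples when the
surviving mass may be exponentially small.
\end{itemize}
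\end{abstract}

\section{Introduction}

A data set is \emph{truncated} if all points outside some unknown set have been
discarded. Before trying to correct for truncation, one would like to know
whether any has occurred, and to find out with far fewer samples than are needed
to learn the set.

Let $P$ be a known distribution on $\R^n$. A degree-$d$ \emph{polynomial
threshold function} (PTF) is a function $f=\one\{p\ge0\}$ with $\deg p\le d$.
Write $\vol(f)=\E_P f$, and $P|_f$ for $P$ conditioned on $f=1$. A
\emph{distinguisher for volumes in $I$} receives independent samples from a
distribution $\mathcal D$. With probability at least $9/10$, it must answer
``un-truncated'' if $\mathcal D=P$, and ``truncated'' if $\mathcal D=P|_f$ for a
degree-$d$ PTF with $\vol(f)\in I$. Throughout, $d$ is a constant.

\medskip\noindent{\bf Prior Work: Hypercontractive Product Distributions.}
For any $P$, the $\eps$-net theorem \cite{BEHW89} gives an inefficient
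distinguisher for volumes in $(0,1-\eps]$ that uses
\begin{equation}\label{eq:vc}
O\big(n^d\log(2/\eps)/\eps\big)
\end{equation}
samples: check whether some PTF of volume at most $1-\eps$ accepts all of them.
The main theorem of De, Li, Nadimpalli and Servedio \cite{DLNS24} gives an
efficient distinguisher with $O(n^{d/2}/\eps^2)$ samples. It assumes that $P$ is
an i.i.d.\ product, that degree-$k$ polynomials satisfy
$\|p\|_q\le O(\sqrt q)^k\|p\|_2$ for all $k$ and all $q\ge2$, and that
$\vol(f)\ge2^{-n^{1/(4d+2)}}$. They also prove an $\Omega(n^{d/2})$ lower bound
on the Boolean cube for volumes near $1/2$.

\medskip\noindent{\bf This Work: Which Hypotheses Are Needed?}
Ideally, about $n^{d/2}$ samples would suffice for all distributions and all
volumes, or at least for all product distributions and all volumes. We disprove
both statements. We also prove that the square-root saving over \eqref{eq:vc}
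does survive the removal of hypercontractivity, and that it survives the removal
of the other two hypotheses together.

\subsection{Our Results}

\noindent{\bf Efficient Algorithms.}
Our main result assumes nothing about the marginals of $P$. They may be
different, heavy-tailed, extremely biased, and dependent on $n$.

\begin{theorem}[Every product distribution]\label{thm:product}
Let $P$ be any product distribution on $\R^n$, $n\ge2$, and let $0<\eps\le1/2$.
There is a distinguisher for volumes in $[\eps,1-\eps]$ that uses
$O_d\big((n\log n)^{d/2}\big)\cdot\eps^{-O(d^2)}$ samples.
\end{theorem}

The second result contains the main theorem of \cite{DLNS24}.

\begin{theorem}[Every volume]\label{thm:hyper}
Let $P$ be any distribution on $\R^n$ such that $\|p\|_2\le\kappa\|p\|_1<\infty$
for all polynomials $p$ of degree at most $d$, and let $0<\eps<1$. There is a
distinguisher for volumes in $(0,1-\eps]$ that uses
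$O\big(\kappa^2\binom{n+d}{d}^{1/2}/\eps^2\big)$ samples. The implied constant
is absolute.
\end{theorem}

Since $\|p\|_2^3\le\|p\|_1\|p\|_4^2$, the case $q=4$ of hypercontractivity
already gives $\kappa=O_d(1)$. Every log-concave distribution also has
$\kappa=O_d(1)$ \cite{CW01}.

Both algorithms run in time polynomial in $n$ and the number of samples, given a
sampler for $P$ and some data that do not depend on $f$. For
Theorem~\ref{thm:hyper} these data are an orthonormal polynomial basis, as in
\cite{DLNS24}. For Theorem~\ref{thm:product} they are the marginal distribution
functions and the partitions from Lemma~\ref{lem:partition}.

\medskip\noindent{\bf Matching Lower Bounds.}
All our lower bounds are information-theoretic and hold for all sufficiently
large $n$.

\begin{theorem}\label{thm:matching}
Fix $d\ge1$.
\begin{enumerate}
\item[(i)] There is an i.i.d.\ product distribution on $\R^n$ for which every
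distinguisher for volume $1/2$ needs $\Omega_d((n\log n)^{d/2})$ samples.
\item[(ii)] Let $P$ be uniform on $\{-1,1\}^n$ and $2^{-n^{1/4}}\le\eps\le1/2$.
Every distinguisher for volumes in $[1/8,1-\eps]$ needs
$\Omega_d\big(\min\{n^{d/2}/\eps^2,\,n^d/\eps\}/\log^{d+2}(n/\eps)\big)$ samples.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:product} is optimal for each fixed $\eps$. On the cube,
the better of Theorem~\ref{thm:hyper} and \eqref{eq:vc} is optimal in both $n$
and $\eps$, up to logarithms.

\medskip\noindent{\bf Limits of the Square-Root Saving.}
Neither of the two hypotheses of Theorem~\ref{thm:product} can be dropped.

\begin{theorem}[Non-product distributions]\label{thm:general}
Fix $d\ge1$. For every $0<\eps\le1/2$ there is a distribution on $\R^n$ for
which every distinguisher for volumes in $[1/2,1-\eps]$ needs
\[
\Omega_d\Big(\frac{n^d}{\eps}\log\big(1+(\eps\log^{d+1}n)^{-1/2}\big)\Big)
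\]
samples. This is $\Omega(n^d/\log^{(d+1)/2}n)$ for $\eps=1/2$, and it matches
\eqref{eq:vc} up to a constant factor when $\eps\le\log^{-(d+2)}n$.
\end{theorem}

\begin{theorem}[Small volumes]\label{thm:tiny}
For every sufficiently large constant $d$ there is a product distribution on
$\R^n$ (with non-identical marginals) for which every distinguisher for volumes
in $[2^{-n},1/2]$ needs $n^{0.503d}$ samples.
\end{theorem}

We do not determine the best dependence on $\eps$ in Theorem~\ref{thm:product},
nor the best exponent or the least degree in Theorem~\ref{thm:tiny}.

\subsection{Techniques}

\noindent{\bf Upper Bounds.}
Under hypercontractivity, a PTF correlates with the polynomial that defines it
\cite{GL94,DLNS24}. In Theorem~\ref{thm:product} this polynomial need not even
be integrable. We restrict it to a random grid with $k$ points per coordinate,
where hypercontractivity holds with a constant depending on $k$. Restriction
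lets high-degree components of $f$ leak into low degrees. We show that the leak
is $O(k^{-1/2})$ in $L^{4d}$, whereas passing to the dual norm costs only
$O(k^{1/4})$. We then show that the resulting correlation survives rounding each
coordinate to one of $O(\log n)$ cells chosen in advance.

Both algorithms use a clipped version of the inner-product statistic of
\cite{DKP23,DLNS24}. The volume assumption in \cite{DLNS24} serves to bound the
variance of this statistic under $P|_f$. We use a two-sided test and an
anti-concentration argument, for which large variance is harmless.

\medskip\noindent{\bf Lower Bounds.}
With heavy tails, one monomial can dominate a polynomial, and the identity of
that monomial can be hidden. Theorem~\ref{thm:matching}(i) spreads it over
$\log n$ scales. Theorem~\ref{thm:general} selects it by the gradient of a
random convex function. In Theorem~\ref{thm:tiny} the dominant monomial imposes
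a system of parity constraints. Half of the time it is overruled by a slightly
larger monomial that imposes the opposite constraints, so that the low-degree
signal almost cancels.

\subsection{Related Work}

Truncation detection has also been studied for convex sets \cite{DNS23} and
juntas \cite{HN23}. Lee, Mehrotra and Zampetakis \cite{LMZ26} handle non-product
distributions by learning the truncation set. Their efficient algorithm needs a
volume lower bound and $\mathrm{poly}(n^k)$ samples, where $k$ is the degree of
an $L^1$ approximation to the set. Chen et al.\ \cite{CFHPS26} prove a linear
lower bound for distribution-free halfspace testing. In their construction the
distribution depends on the hidden halfspace, whereas in
Theorem~\ref{thm:general} it is known.

Several of our ingredients have precedents. Random finite grids were used to
study general product distributions in \cite{BOW10}. Lemma~\ref{lem:leak} is in
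the spirit of the $L^q$ bounds on low-degree projections of Bourgain
\cite{Bou80} and Kwapie\'n \cite{Kwa87}. The random gradient map is a
multidimensional analogue of the unpredictable paths of \cite{BPP98}, which were
used for detection lower bounds in \cite{ACHZ08}. The parity constraints on
graphs are Tseitin's \cite{Tse68}.

\section{Preliminaries}

Unless stated otherwise, $c$, $C$ and implied constants may depend on $d$.

On a product space, $h=\sum_{S\subseteq[n]}h_S$ denotes the Efron--Stein
decomposition \cite[Chapter~8]{OD14}. We write $h^{=j}$, $h^{\le d}$ and
$h^{>d}$ for the sums over the corresponding values of $|S|$, and say that $h$
has \emph{order} at most $d$ if $h=h^{\le d}$. If $g$ has order at most $d$ on
$[k]^n$ with the uniform measure, then $\|g\|_4\le(9k)^{d/4}\|g\|_2$
\cite[Theorem~10.21]{OD14}. Hence
\begin{equation}\label{eq:grid}
\|g\|_1\ge(9k)^{-d/2}\|g\|_2 .
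\end{equation}
Let $z^{i\to b}$ be $z$ with its $i$th coordinate replaced by $b$. For such a
$g$, the formula for total influence gives
\begin{equation}\label{eq:inf}
\sum_i\E_{z,b}\big(g(z)-g(z^{i\to b})\big)^2\le2d\|g\|_2^2 .
\end{equation}

Our lower bounds use the usual second moment method.

\begin{fact}\label{fact:chi}
Let $h,h'$ be i.i.d.\ random probability densities with respect to $P$. The law
of $m$ samples from $hP$, averaged over $h$, has $\chi^2$-divergence
$\E\ip{h,h'}^m-1$ from $P^m$. In particular, if $\E\ip{h,h'}^m\le2$ then the
total variation distance is at most $1/2$.
\end{fact}

A distinguisher requires total variation distance at least $4/5$.

\section{An $O(n^{d/2}/\eps^2)$-Sample Algorithm for All Volumes}

\subsection{Useful Preliminaries}

\begin{lemma}\label{lem:test}
Let $\Phi=(\Phi_1,\dots,\Phi_N)$ be an orthonormal basis of a subspace
$\mathcal V\subseteq L^2(P)$, and let $0<\gamma\le1$. Put
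$G=\{\|\Phi\|\le2\sqrt N/\gamma\}$, so that $P(G^c)\le\gamma^2/4$. Then
$O(\sqrt N/\gamma^2)$ samples suffice to distinguish $P$ from every $Q\ll P$ for
which some $g\in\mathcal V$ with $\|g\|_2=1$ satisfies
\begin{equation}\label{eq:signal}
\E_Q[g\one_G]-\E_P[g\one_G]\ge\gamma/2 .
\end{equation}
The implied constant is absolute.
\end{lemma}

\begin{proof}
One round of the algorithm is as follows, where $T=\lceil C\sqrt N/\gamma^2\rceil$
and $C\ge16$.
\begin{enumerate}
\item Draw $2T$ independent copies of $\Psi=(\Phi\one_G)(x)-(\Phi\one_G)(x')$,
where $x\sim\mathcal D$ and $x'\sim P$ are independent.
\item Let $U$ and $V$ be the averages of the first and the last $T$ copies.
Raise an alarm if $|\ip{U,V}|\ge\gamma^2/8$.
\end{enumerate}
Let $B=\E UU^\top$ and $\beta=\|B\|_F$, so that $\E\ip{U,V}^2=\beta^2$. If
$\mathcal D=P$ then $B\preceq2I/T$, and an alarm has probability at most
$256/C^2$.

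Now let $\mathcal D=Q$. Put $\mu=\E\Psi$ and $\xi=(\Psi-\mu)/T$, and let $\xi'$
be an independent copy of $\xi$. By \eqref{eq:signal} and the choice of $T$,
\[
\|\xi\|^2\le\gamma^2/4\le\|\mu\|^2\le\beta,
\qquad\text{and also}\qquad T\,\E\xi\xi^\top\preceq B .
\]
For any fixed matrix $A$, expanding the fourth power gives
$\E\|AU\|^4=O\big((\E\|AU\|^2)^2+T\,\E\|A\xi\|^4\big)$, and likewise for $V$.
Apply this to $U$ with $A=V^\top$, and then to $V$ with $A=B^{1/2}$ and
$A=\xi^\top$. We get
\[
\E\ip{U,V}^4=O\big(\beta^4+T\,\E(\xi^\top B\xi)^2+T^2\,\E\ip{\xi,\xi'}^4\big).
\]
Both $\xi^\top B\xi$ and $\ip{\xi,\xi'}^2$ are at most $\beta^2$. Their means
are at most $\beta^2/T$ and $\beta^2/T^2$ respectively. So
$\E\ip{U,V}^4=O(\beta^4)$. By Paley--Zygmund,
$|\ip{U,V}|\ge\beta/2\ge\gamma^2/8$ with probability at least an absolute
constant $c_0$ that does not depend on $C$.

Run $\lceil3/c_0\rceil$ rounds and answer ``truncated'' if any raises an alarm.
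For large $C$, both error probabilities are at most $1/10$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyper}}

Let $\mathcal V$ be the space of polynomials of degree at most $d$, and let
$\gamma=\eps/\kappa$. Let $f=\one\{p\ge0\}$ have volume $\alpha\in(0,1-\eps]$,
and normalize $\|p\|_2=1$. By Cauchy--Schwarz,
$\E_P[|p|\one_G]\ge1/\kappa-\gamma/2\ge1/(2\kappa)$. Pointwise we have
$(f/\alpha-1)p\ge\eps|p|$. So for $Q=P|_f$,
\[
\E_Q[p\one_G]-\E_P[p\one_G]=\E_P[(f/\alpha-1)p\one_G]\ge\gamma/2,
\]
and Lemma~\ref{lem:test} applies.\qed

\section{An $O((n\log n)^{d/2})$-Sample Algorithm for Product Distributions}

Write $x_i=\xi_i(u_i)$, where $u$ is uniform on $(0,1)^n$ and $\xi_i$ is the
nondecreasing quantile function of the $i$th marginal. Given a sample $x$, we
draw each $u_i$ uniformly from the interval $\xi_i^{-1}(x_i)$. This turns $P$
into the uniform measure, and $P|_f$ into the uniform measure conditioned on
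$f(\xi(u))=1$. From now on we regard $p$ and $f$ as functions of $u$.

Let $Y=(Y_{i,a})_{i\in[n],a\in[k]}$ have independent uniform entries in $(0,1)$.
The restriction of a function $h$ to this random grid is
$h_Y(z)=h(Y_{1,z_1},\dots,Y_{n,z_n})$, for $z\in[k]^n$.

\subsection{Useful Preliminaries}

The first lemma bounds the leak from high orders to low orders.

\begin{lemma}\label{lem:leak}
Let $q=4d$, let $|h|\le1$, and let $k$ be large enough in terms of $d$. Then
\[
\big\|(h_Y)^{\le d}-(h^{\le d})_Y\big\|_{L^q(Y,z)}\le Ck^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $\theta\in\mathbb C^k$ and $g:(0,1)\to\mathbb C$ with mean $m$, define
\[
T_\theta g=m+Z,\qquad Z=\sum_{a=1}^k\theta_a\big(g(Y_a)-m\big),
\]
where the $Y_a$ are independent and uniform. We claim that
$\|T_\theta g\|_q\le\|g\|_q$ whenever $\|\theta\|_2\le c$, for a small constant
$c\le1$. For complex $w$, the quantity
$|m+w|^q-|m|^q-q|m|^{q-2}\,\mathrm{Re}(\bar mw)$ is within constant factors of
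$|m|^{q-2}|w|^2+|w|^q$. So for every mean-zero $W$,
\[
\E|m+W|^q-|m|^q\asymp|m|^{q-2}\,\E|W|^2+\E|W|^q .
\]
We have $\|Z\|_2=\|\theta\|_2\|g-m\|_2$. The Marcinkiewicz--Zygmund and
Minkowski inequalities give $\|Z\|_q\le C\|\theta\|_2\|g-m\|_q$. Comparing $W=Z$
with $W=g-m$ proves the claim. By Fubini, $T_\theta^{\otimes n}$ is also an
$L^q$ contraction.

By symmetry we may fix $z=(1,\dots,1)$. Let
\[
F(\rho,\tau)=T_\theta^{\otimes n}h,\qquad
\theta=\rho e_1+\tau(1-\rho)(1/k,\dots,1/k).
\]
This is a polynomial in $(\rho,\tau)$ with coefficients in $L^q(Y)$. The values
$\tau=1$ and $\tau=0$ give the noise operators on the grid and on $(0,1)^n$:
\[
F(\rho,1)=\sum_j\rho^j(h_Y)^{=j}(z),\qquad F(\rho,0)=\sum_j\rho^j(h^{=j})_Y(z).
\]
We have $\|F\|_q\le1$ when $|\rho|=c/3$ and $|\tau|=c\sqrt k/3$. By Cauchy's
estimate, the coefficient of $\rho^j\tau^l$ has norm at most
$(3/c)^{j+l}k^{-l/2}$. Sum over $j\le d$ and $l\ge1$.
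\end{proof}

Next we construct a partition whose cells are short wherever some polynomial is
unusually large.

\begin{lemma}\label{lem:partition}
Let $\xi:(0,1)\to\R$ be nondecreasing, $M\ge1$ and $0<\delta<1$. There is a
partition of $(0,1)$ into $O(M\log(2/\delta))$ intervals, called cells, with the
following property. For every cell $J$, every $u\in J$, and every nonnegative
polynomial $w$ of degree at most $2d$,
\[
|J|\le\delta+\frac1M\Pr_{u'}\Big[w(\xi(u'))\ge\frac{w(\xi(u))}{2d+2}\Big],
\]
where $u'$ is uniform on $(0,1)$.
\end{lemma}

\begin{proof}
Call a dyadic interval $J$ \emph{exposed} if the displayed probability is less
than $M|J|$ for some $u=u_J\in J$ and $w=w_J$. Starting from $(0,1)$, keep
bisecting exposed intervals that are longer than $\delta$. It suffices to show
that there are $O(M)$ exposed intervals of each length $\ell$.

This is clear if $\ell>1/M$. Otherwise the probability is less than $1$, so we
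can normalize $w_J(\xi(u_J))=1$. The set $\{w_J\circ\xi\ge1/(2d+2)\}$ is a union
of $O(1)$ intervals of total length less than $M\ell$. It therefore contains
$u_{J'}$ for only $O(M)$ exposed intervals $J'$ of length $\ell$. Draw an arc
from $J$ to each such $J'\ne J$.

This digraph has out-degree $O(M)$, so it has an independent set containing an
$\Omega(1/M)$ fraction of its vertices. On an independent set of size $2d+2$,
the matrix $(w_J(\xi(u_{J'})))_{J,J'}$ would be strictly diagonally dominant.
That is impossible, because its rank is at most $2d+1$.
\end{proof}

For vectors $v,v'$, write $\Delta(v,v')=\|v-v'\|/\max(\|v\|,\|v'\|)$.

\begin{lemma}\label{lem:curve}
Let $v(u)$ be a vector-valued polynomial of degree at most $d$ in $\xi(u)$ that
is almost surely nonzero. Let $\phi=v/\|v\|$, with $\phi=0$ where $v=0$. Let
$u,u''$ be independent and uniform, and let $u'$ be uniform in the cell of $u$.
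Then
\[
\E\|\phi(u)-\phi(u')\|^2\le C\Big(\delta+\frac IM\Big),
\qquad\text{where } I=\E\,\Delta(v(u),v(u''))^2 .
\]
\end{lemma}

\begin{proof}
Choose $u_0$ with $v(u_0)\neq0$ and $\E\,\Delta(v(u),v(u_0))^2\le I$. Normalize
$\|v(u_0)\|=1$ and put $w=\|v-v(u_0)\|^2$. Then $\E\min(1,w)\le4I$.

The values of $v$ span at most $d+1$ dimensions. So it suffices to treat
$g=\ip{\phi-\phi(u_0),e}$ for a unit vector $e$. Note that
$|g|\le\min(2,2\sqrt w)$.

For each $s$, the set $\{g>s\}$ is defined by the signs of $O(1)$ polynomials of
degree at most $2d$ in $\xi(u)$. It is thus a union of $O(1)$ intervals, and it
splits $O(1)$ cells. A split cell contains a point with $|g|\ge|s|$, and hence
with $w\ge s^2/4$. By Lemma~\ref{lem:partition}, its length is at most
$\delta+\Pr[w\ge cs^2]/M$. Since $(a-b)^2\le4\big|\int_a^b|s|\,ds\big|$, we get
\[
\E(g(u)-g(u'))^2\le C\int_0^2s\Big(\delta+\frac{\Pr[w\ge cs^2]}M\Big)ds
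=O\Big(\delta+\frac IM\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:product}}

The main step extends the Gotsman--Linial bound on low-degree weight \cite{GL94}
to every product distribution, in a discretized form.

\begin{proposition}\label{prop:weight}
Each coordinate can be partitioned into $K=O(\eps^{-4d-2}\log(n/\eps))$ cells so
that the following holds for every degree-$d$ PTF $f$ with
$\eps\le\vol(f)\le1-\eps$. Let $h=f-\vol(f)$, and let $\bar h$ be the
conditional expectation of $h$ given the cells of all coordinates. Then
$\|\bar h^{\le d}\|_2\ge c\,\eps^{2d+1}$.
\end{proposition}

\begin{proof}
Let $C_1$ and $C_2$ be large constants. Set
\[
k=\lceil C_1\eps^{-4}\rceil,\qquad \eta=(9k)^{-d/2},\qquad
M=C_2(\eps\eta)^{-2},\qquad\delta=1/(nkM),
\]
and apply Lemma~\ref{lem:partition} to each $\xi_i$.

As $t\downarrow0$, we have $\one\{p+t\ge0\}\to f$ pointwise, and
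$\Pr[p+t=0]=0$ for all but countably many $t$. So it suffices to treat the case
where $p\ne0$ almost surely and $\vol(f)\in[\eps/2,1-\eps/2]$. Then
$hp\ge\eps|p|/2$ pointwise.

Let $\phi_Y=p_Y/\|p_Y\|_2$. This is a unit vector in $L^2([k]^n)$ of order at
most $d$. Let $A=\E_Y\|\phi_Y\|_1$, so that $A\ge\eta$ by \eqref{eq:grid}.

\paragraph{Step 1: Correlation at low order.}
We have $\E\ip{(h_Y)^{\le d},\phi_Y}=\E\ip{h_Y,\phi_Y}\ge\eps A/2$. Let $q=4d$
and let $q'$ be its conjugate exponent. Interpolation between $L^1$ and $L^2$
gives
\[
\|\phi\|_{L^{q'}(Y,z)}\le A^{1-2/q}\le(9k)^{1/4}A .
\]
By Lemma~\ref{lem:leak} and H\"older's inequality,
\begin{equation}\label{eq:corr}
\E\ip{(h^{\le d})_Y,\phi_Y}\ge\eps A/2-Ck^{-1/4}A\ge\eps\eta/4 .
\end{equation}

\paragraph{Step 2: Rounding to cells.}
Let $\bar\phi$ be the conditional expectation of $\phi_Y$ given the cells of all
entries of $Y$. Let $Y^{i,a}$ be $Y$ with $Y_{i,a}$ resampled from $(0,1)$.
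Apply the Efron--Stein inequality conditionally on the cells, and then
Lemma~\ref{lem:curve} to each entry. This gives
\[
\E\|\phi_Y-\bar\phi\|_2^2\le
C\Big(nk\delta+\frac1M\sum_{i,a}\E\,\Delta(p_Y,p_{Y^{i,a}})^2\Big).
\]
The functions $p_Y$ and $p_{Y^{i,a}}$ agree wherever $z_i\ne a$. For $z_i=a$,
compare both with their common value at $z^{i\to b}$, for any $b\ne a$. Since
$Y$ and $Y^{i,a}$ have the same law,
\[
\E\,\Delta(p_Y,p_{Y^{i,a}})^2\le
4\,\E_{Y,z}\Big[\one\{z_i=a\}\big(\phi_Y(z)-\phi_Y(z^{i\to b})\big)^2\Big].
\]
Average over $b\ne a$ and sum over $i$ and $a$. By \eqref{eq:inf}, the total is
at most $16d$. Hence $\E\|\phi_Y-\bar\phi\|_2^2=O(1/M)\le(\eps\eta/8)^2$.

\paragraph{Step 3: Conclusion.}
Since $\E\|(h^{\le d})_Y\|_2^2=\|h^{\le d}\|_2^2\le1$, replacing $\phi_Y$ by
$\bar\phi$ in \eqref{eq:corr} loses at most $\eps\eta/8$. Conditioning on cells
commutes with the Efron--Stein projections. Therefore
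\[
\eps\eta/8\le\E\ip{(h^{\le d})_Y,\bar\phi}=\E\ip{(\bar h^{\le d})_Y,\bar\phi}
\le\|\bar h^{\le d}\|_2 .\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm:product}, let $\mathcal V$ be the space of functions of
order at most $d$ that depend only on the cells. It has dimension
$N=O((nK)^d)$ and an explicit product basis. Apply Lemma~\ref{lem:test} with
$\gamma=c\,\eps^{2d+1}$ and $g=\bar h^{\le d}/\|\bar h^{\le d}\|_2$. We have
$\E[hg]\ge\gamma$ and $|\E[hg\one_{G^c}]|\le\gamma/2$. So the left side of
\eqref{eq:signal} equals $\E[hg\one_G]/\vol(f)\ge\gamma/2$. The number of
samples is $O((nK)^{d/2}/\gamma^2)$, as claimed.\qed

\section{Matching Lower Bounds}

\subsection{Proof of Theorem~\ref{thm:matching}(i)}

Rescaling $n$ by a constant, we use $d$ blocks of $n$ coordinates. Let
$x_{b,i}=\sigma_{b,i}E_{b,i}^{-L}$, with independent uniform signs
$\sigma_{b,i}$ and standard exponentials $E_{b,i}$. Put $\delta=1/(d+5)$. Draw
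independent weights $v_{b,i}=\min(1/U_{b,i},n^\delta)$, with $U_{b,i}$ uniform
on $(0,1)$. Draw independent uniform signs $s_j$ for $j\in[n]^d$, and let
\[
p(x)=\sum_js_j\prod_{b=1}^dv_{b,j_b}^L\,x_{b,j_b}.
\]
Almost surely $p\ne0$, and negating the first block negates $p$. So the volume
is $1/2$.

Let $J_b=\arg\max_iv_{b,i}/E_{b,i}$. Then $\Pr[J_b=i]=w_{b,i}$, where
$w_{b,i}=v_{b,i}/\sum_lv_{b,l}$. As $L\to\infty$, the density of the truncated
law of $(\sigma,E)$ converges almost surely to $h=1+s_J\prod_b\sigma_{b,J_b}$.
We may choose $L$ last, so it suffices to verify the condition of
Fact~\ref{fact:chi} for $h$.

For an independent copy $h'$, we have $\ip{h,h'}=1+\sum_js_js'_j\Pr[J=J'=j]$.
Using $1+x\le e^x$ and averaging over the signs,
\[
\E\ip{h,h'}^m\le\E\exp\Big(\frac{m^2}2\prod_bR_b\Big),\qquad
R_b=\sum_i\min(w_{b,i},w'_{b,i})^2 .
\]
For single weights, $\E v=1+\delta\ln n$ and $\E\min(v,v')^2=1+2\delta\ln n$. By
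Hoeffding's inequality, all the $R_b$ are $O(1/(n\log n))$, except with
probability $\exp(-\Omega(n^{1-4\delta}))$. In all cases
$R_b\le\max_iw_{b,i}\le n^{\delta-1}$.

Take $m=c(n\log n)^{d/2}$. On the exceptional event the exponent is at most
$(n^\delta\log n)^d=o(n^{1-4\delta})$. So the expectation is at most
$e^{O(c^2)}+o(1)\le2$.\qed

\subsection{Proof of Theorem~\ref{thm:matching}(ii)}

Let $N=\binom nd$ and $L=\log(n/\eps)$. Let $\omega=C_1L^{(d+2)/2}/\sqrt N$ for a
large constant $C_1$; our range of $\eps$ gives $\omega=o(1)$. For a standard
Gaussian vector $a\in\R^N$, let
\[
p_a(x)=N^{-1/2}\sum_{|S|=d}a_S\prod_{i\in S}x_i .
\]
Let $H$ be the standard Gaussian upper tail function, and define $t$ by
$H(t)=3\eps/2$. The removed set is $A_a=\{p_a>t\}$.

\begin{claim}\label{claim:conc}
Fix a set $B$ with $P(B)\ge\eps$, and let $1\le s\le1/\omega$. With probability
at least $1-2e^{-s^2/2}$, we have $|P(A_a\mid B)-3\eps/2|\le\eps\omega s$.
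\end{claim}

\begin{proof}
Put $\zeta=\eps/N$, $\theta=CL^{d/2}/\sqrt N$ and $G(a,u)=P(p_a>u\mid B)$.
Suppose $\|a-a'\|\le s$. The hypercontractive tail bound
\cite[Theorem~9.23]{OD14} gives $P(|p_a-p_{a'}|>\theta s)\le\zeta\eps$. Hence
$G(a,u+\theta s)\le G(a',u)+\zeta$ for every $u$.

Let $M(u)$ be a median of $G(a,u)$. By Gaussian isoperimetry, each of
\[
G(a,u+\theta s)\le M(u)+\zeta,\qquad G(a,u-\theta s)\ge M(u)-\zeta
\]
fails with probability at most $e^{-s^2/2}$, for any $s>0$. Use this with
$s_0=\sqrt{2\ln(1/\zeta)}$ and take expectations. Since $\E G(a,u)=H(u)$, we get
\[
H(u+\theta s_0)-2\zeta\le M(u)\le H(u-\theta s_0)+2\zeta .
\]
So with the stated probability $H(t+x)-3\zeta\le G(a,t)\le H(t-x)+3\zeta$, where
$x=\theta(s+s_0)\le L^{-1/2}$. Finally $|t|=O(\sqrt L)$, so
$|H(t\pm x)-H(t)|=O(\eps\sqrt L\,x)$.
\end{proof}

Condition $a$ on the event $P(A_a)\in[\eps,7\eps/4]$, which has probability
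$1-o(1)$ by the claim. For two independent draws $a,a'$, the truncated densities
satisfy $\ip{h,h'}\le1+64Z$, where $Z$ is the positive part of
$P(A_a\cap A_{a'})-P(A_a)P(A_{a'})$. Always $Z\le2\eps$. Apply the claim with
$B=A_{a'}$ and with $B$ the whole cube. This gives
\[
\Pr[Z>4\eps^2\omega s]\le5e^{-s^2/2}\qquad\text{for }1\le s\le1/\omega .
\]
If $m\le c\min\{1/(\eps^2\omega),1/(\eps\omega^2)\}$, these bounds give
$\E e^{64mZ}\le1+O(c)+5e^{(128c-1/2)/\omega^2}\le2$. Fact~\ref{fact:chi}
completes the proof.\qed

\section{An $\widetilde\Omega(n^d/\eps)$-Sample Lower Bound for General Distributions}

\subsection{Useful Preliminaries}

\begin{lemma}\label{lem:field}
For $M\ge2$ there are a random function $\psi:[M]^d\to\R$ and a random map
$J:[M]^d\to\Z^d\cap[-CM,CM]^d$ such that:
\begin{enumerate}
\item $\psi(u)\ge\psi(v)+\ip{J(v),u-v}+1$ for all $u\ne v$.
\item If $J'$ is an independent copy and $Z=\#\{u:J(u)=J'(u)\}$, then
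$\E e^{\theta Z}\le2$ for $\theta=c/\log^{d+1}M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\lceil\log_2M\rceil$. Let $\beta$ be a smooth function that equals $1$
on $[-1,1]^d$ and is supported in $[-2,2]^d$. For $u\in\R^d$, define
\[
\psi(u)=C_1\|u\|^2+\frac1\ell\sum_R\sum_{a\in R\Z^d}
R\,\beta\Big(\frac{u-a}R\Big)\ip{g_{R,a},u-a}.
\]
Here $R$ ranges over the powers of two in $[1,M]$, and the $g_{R,a}$ are
independent and uniform in $[-1,1]^d$. Let $J(u)$ be a nearest lattice point to
$\nabla\psi(u)$.

Each inner sum has gradient $O(R)$ and Hessian $O(1)$. So $J=O(M)$ on $[M]^d$,
and $\nabla^2\psi\succeq(\sqrt d+2)I$ if $C_1$ is large. Since
$\|J-\nabla\psi\|\le\sqrt d/2$, this gives the first property.

For the second, let $u_1,\dots,u_t$ be distinct. Let $\rho_1=M$, and for $i>1$
let $\rho_i$ be the $\ell_\infty$ distance from $u_i$ to
$\{u_1,\dots,u_{i-1}\}$. We claim that, given $J(u_1),\dots,J(u_{i-1})$, each
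value of $J(u_i)$ has probability at most $(4\ell/\rho_i)^d$. This is trivial if
$\rho_i<4$. Otherwise choose $R\in(\rho_i/8,\rho_i/4]$ and a point $a\in R\Z^d$
nearest to $u_i$. The vector $g_{R,a}$ does not affect the earlier points, and it
contributes $Rg_{R,a}/\ell$ to $\nabla\psi(u_i)$. The claim follows.

For fixed earlier points, $\sum_{u_i}\rho_i^{-d}=O(i\ell)$. Summing over ordered
tuples and dividing by $t!$ gives $\E\binom Zt\le(C\ell^{d+1})^t$. Finally,
$\E e^{\theta Z}=\sum_t(e^\theta-1)^t\,\E\binom Zt$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $K=\lfloor1/\eps\rfloor$. To sample from $P$, draw $u\in[M]^d$ uniformly.
For $b\in[d]$ and integers $|i|\le CM$, put $z_{b,i}=\sigma_{b,i}\exp(L\,i\,u_b)$,
where the $\sigma_{b,i}$ are independent uniform $K$th roots of unity. Output
the real part, the imaginary part and the modulus of each $z_{b,i}$. For a
suitable $M=\Theta(n)$, this uses at most $n$ coordinates. For $j\in\Z^d$, write
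$z_j=\prod_bz_{b,j_b}$ and $\sigma_j=\prod_b\sigma_{b,j_b}$.

Draw $(\psi,J)$ from Lemma~\ref{lem:field} and independent uniform $K$th roots of
unity $s_v$. Define the degree-$d$ polynomial
\[
p=\sum_{v\in[M]^d}e^{L(\psi(v)-\ip{J(v),v})}
\Big(\cos(\pi/K)\,|z_{J(v)}|-\mathrm{Re}\big(\bar s_vz_{J(v)}\big)\Big).
\]
We have $|z_{J(v)}|=e^{L\ip{J(v),u}}$. By the first property, the term $v=u$
determines the sign once $L$ is large in terms of $M$ and $K$. So $f=0$ exactly
when $\sigma_{J(u)}=s_u$, and $\vol(f)=1-1/K$.

The $\sigma_j$ are pairwise independent. So two truncated densities satisfy
\[
\ip{h,h'}=1+\frac K{(K-1)^2M^d}\sum_{u:\,J(u)=J'(u)}
\Big(\one\{s_u=s'_u\}-\frac1K\Big).
\]
Let $\lambda=mK/((K-1)^2M^d)$. Averaging over $s$ and $s'$ gives
\[
\E\ip{h,h'}^m\le\E\exp\big(Z(e^\lambda-1-\lambda)/K\big)
\le\E\exp\big(Z(e^\lambda-1)^2/K\big).
\]
This is at most $2$ when $\lambda\le\ln(1+\sqrt{K\theta})$. The theorem follows
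from Fact~\ref{fact:chi}.\qed

\section{An $n^{0.503d}$-Sample Lower Bound for Small Volumes}

Fix a large integer $r$, and let $q$ be a prime tending to infinity. In this
section, $A\lesssim B$ means that $A\le q^{C}B$ for all large $q$, where $C$ is
an \emph{absolute} constant. Terms $o(1)$ may depend on $r$. Set
\[
k=27r,\quad s=7r,\quad R=q^s,\quad\lambda=\lceil\log^2q\rceil,\quad
\Lambda=(2\lambda)^k,\quad t=4(2\Lambda)^s .
\]
We first build a PTF of degree $39r+2$ for which two samples from a randomly
relabeled copy have $\chi^2$-divergence $\lesssim q^{-40r}$. We then combine
many independent copies.

\subsection{Useful Preliminaries}

\paragraph{Flags.}
There are two \emph{teams}, numbered $0$ and $1$. Each team has $t$
\emph{groups}, numbered $0,\dots,t-1$, and each group has $k$ \emph{blocks}. A
block consists of independent Bernoulli$(\lambda/q)$ bits indexed by $\F_q$, and
we identify it with a subset of $\F_q$. Let $X$ denote all of these bits.

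Call $X$ \emph{typical} if each block has between $1$ and $2\lambda$ elements.
This has probability $1-q^{-\omega(1)}$. Let $P_0$ be the law of $X$ conditioned
on being typical. Write $X=D+v$, where $v$ lists the means of the blocks,
computed in $\F_q$, and the \emph{shape} $D$ lists the centered blocks. Under
$P_0$, the vector $v$ is uniform and independent of $D$.

Let $\sigma:\F_q^k\to\F_q^s$ be a Vandermonde matrix, so that any $s$ of its
columns are independent. Number the points of
$H=\{0,\dots,\lfloor q/\Lambda\rfloor-1\}^s$ lexicographically, starting from
$0$. Note that $t|H|\ge R$. A \emph{flag} of group $i$ is a choice $w\in\F_q^k$
of one bit from each block of the group such that $\sigma(w)\in H$. Its
\emph{rank} is $t\cdot\mathrm{number}(\sigma(w))+i$. It is \emph{present} if its
$k$ bits all equal $1$.

\begin{lemma}\label{lem:schedule}
Fix a typical shape for a group with number $i$ and mean vector $v_i$. There is
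a bijection $\pi:\{0,\dots,R-1\}\to\F_q^s$ such that, when $\sigma(v_i)=\pi(j)$,
the least rank of a present flag in the group ($\infty$ if there is none)
\begin{itemize}
\item equals $j$ if $j\equiv i\pmod t$, and
\item exceeds $j$ if $j\not\equiv i\pmod t$ and $j>4\Lambda$.
\end{itemize}
Given the shape, $\pi^{-1}$ is computable in time $\mathrm{polylog}(q)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the image under $\sigma$ of the product of the centered blocks,
so that $1\le|\Sigma|\le\Lambda$. For $\tau=\sigma(v_i)$, the least rank is
determined by the first point of $(\Sigma+\tau)\cap H$.

Choose $a\in\Sigma$ one coordinate at a time. Among the $l$th coordinates of the
points of $\Sigma$ that begin with $a_1,\dots,a_{l-1}$, let $a_l$ be one that
follows a largest cyclic gap. This gap has length at least $q/\Lambda$. So for
each $u\in H$, the first point of $(\Sigma+u-a)\cap H$ is $u$. For
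$j=t\cdot\mathrm{number}(u)+i<R$, set $\pi(j)=u-a$.

Assign the remaining values of $\tau$ to the remaining values of $j$ in
increasing order of least rank, breaking ties lexicographically. Let
$j>4\Lambda$. At most $\Lambda(j/t+1)<j/2$ values of $\tau$ have least rank at
most $j$, while at least $j/2$ of the remaining indices are at most $j$. This
proves the second property.

To compute $\pi^{-1}$, one counts the points in a Boolean combination of
$O_r(\Lambda)$ boxes in the fixed dimension $s$. This takes time
$\mathrm{polylog}(q)$.
\end{proof}

Call $\pi^{-1}(\sigma(v_i))$ the \emph{position} of the group. Let $B$ be the set
of typical $X$ for which there is a pair $(j,b)\in\Z_R\times\{0,1\}$ such that
\begin{center}
all groups of team $0$ have position $j$, and all groups of team $1$ have
position $j-b$.
\end{center}
The probability $P_0(B\mid D)$ does not depend on $D$. Given $D$ and $B$, the
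pair $(j,b)$ is uniform. Given also $(j,b)$, the mean vectors of the groups are
independent and uniform on cosets of $\ker\sigma$.

Order the flags by rank, then by team, then arbitrarily. Let $\rho^*$ and $b^*$
be the rank and team of the first present flag. By Lemma~\ref{lem:schedule},
such a flag exists on $B$, and
\begin{equation}\label{eq:top}
(\rho^*,b^*)=(j-b,b)\qquad\text{whenever }j>4\Lambda+1 .
\end{equation}

\paragraph{Parity constraints.}
Listing the elements of a block takes $q\,\mathrm{polylog}(q)$ gates. So
membership in $B$ is decided by a NAND circuit with $W=q^{1+o(1)}$ wires. Write
one equation over $\F_2$ for each input wire and each gate, and one saying that
the output is $1$. Replace each wire by the sum of $T=1000r$ new bits, its
\emph{shares}. Each equation now says that a sum of at most $T^3$ monomials of
degree at most $2$ vanishes.

For each equation, take a copy of the $6$-regular torus graph $\Z_T^3$. Place
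the monomials on distinct vertices. Let $m_a$ be the monomial at vertex $a$, or
$0$ if there is none. Put $2r$ new bits on each edge. Let $y$ consist of the
shares and the edge bits, padded with unused bits to length
$n'=W\lceil\log q\rceil$. In the background distribution, $y$ is uniform and
independent of $X$.

Take a $20$-wise independent uniform sample space of $K_0\lesssim1$ binary
vectors, indexed by all the edges. (Polynomials of degree less than $20$ over a
binary field give such a space.) Divide the ranks $0,\dots,R-1$ into $K_0$
intervals of length $\lfloor R/K_0\rfloor$ and a remainder. Let $g(\rho)$ be the
$i$th vector of the sample space on the $i$th interval, and $0$ on all other
ranks.

The system $\mathcal S(\rho,b)$ has one constraint for each vertex $a$:
\[
m_a+(\text{sum of the bits on the edges at }a)=b+\sum_{e\ni a}g_e(\rho)\pmod 2 .
\]
Since $T$ is even, summing over a torus gives the equation of that torus. Since
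the torus is connected, there is no other obstruction to solving for its edge
bits. So the system has no solution $y$ if $X\notin B$. If $X\in B$, the number
of solutions is positive and does not depend on $X$, $\rho$ or $b$.

Let $A$ be the set of $(X,y)$ such that some flag is present and
$\mathcal S(\rho^*,b^*)$ holds. For the $i$th of the $I$ flags, let $X_i$ be the
product of its bits. Let $V_i$ be the number of violated constraints in the
system given by its rank and team. This is a real polynomial of degree at most
$12r+2$. For small enough $\delta>0$, the polynomial
\[
p_A=\sum_{i=1}^I\delta^iX_i\,(1/2-V_i)-\delta^{I+1}
\]
is positive on $A$ and negative off $A$. Its degree is at most $39r+2$.

\paragraph{Relabeling.}
Let $h$ be the density of the distribution conditioned on $A$, with respect to
$P_0\otimes\mathrm{uniform}$. Let $\gamma$ apply independent uniform invertible
affine maps of $\F_q$ to the blocks, and a uniform permutation and uniform bit
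flips to $y$. These maps preserve both the background distribution and degrees.
Put $h_\gamma=h\circ\gamma$.

\begin{lemma}\label{lem:gadget}
We have $\E h_\gamma=1$ and $\E\ip{h_\gamma,h_{\gamma'}}^2-1\lesssim q^{-40r}$,
where $\gamma'$ is an independent copy of $\gamma$.
\end{lemma}

\begin{proof}
Averaging over translations and bit flips gives $\E[h\mid D]=1$, which proves
the first assertion. For the second, write $y_S=\sum_{i\in S}y_i$ and
\[
h=\sum_S\nu(X)\phi_S(X)(-1)^{y_S},\qquad
\nu=\frac{\one_B}{P_0(B)},\qquad\phi_S=\E\big[(-1)^{y_S}\mid X,A\big].
\]
Let $N_l$ be the number of sets $S$ of size $l$ with $\nu\phi_S\not\equiv0$.
With $J$ ranging over sets of blocks, define
\[
\cN(F)=\sum_J(q-1)^{-|J|}\,\big\|\E_{P_0}[F\mid D,v_J]\big\|_2^4 .
\]

\emph{Step 1: Reduction to $\cN$.}
Decompose $h=\sum_\chi h^\chi$ according to the characters $\chi$ of the abelian
group of translations and bit flips. A dilation and permutation $\kappa$
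permutes the character spaces isometrically. Averaging over translations and bit
flips, Parseval and Cauchy--Schwarz give
\[
\E\ip{h_\gamma,h_{\gamma'}}^2\le\E_\kappa\sum_\chi\|h^\chi\|^2\|h^{\kappa\chi}\|^2
=\sum_{\text{orbits }O}\frac1{|O|}\Big(\sum_{\chi\in O}\|h^\chi\|^2\Big)^2 .
\]
An orbit is given by the set $J$ of blocks on which $\chi$ is nontrivial and by
the number $l$ of bits of $y$ that it involves. It has size
$(q-1)^{|J|}\binom{n'}l$. The trivial orbit contributes $1$. Applying
Cauchy--Schwarz over $S$ gives
\begin{equation}\label{eq:orbits}
\E\ip{h_\gamma,h_{\gamma'}}^2-1\le\cN(\nu-1)+
\sum_{l\ge1}\frac{N_l^2}{\binom{n'}l}\max_{|S|=l}\cN(\nu\phi_S).
\end{equation}

\emph{Step 2: The sets $S$.}
We need a fact about cuts. Color a torus with two colors, using both, so that
fewer than $20$ edges are cut. Each bichromatic axis-parallel line contains at
least two cut edges, so there are at most $9$ such lines. Hence in each of the
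three directions some plane is monochromatic. These three planes meet, so they
have the same color. Let $V$ be the other color class. All three lines through
any point of $V$ are bichromatic. It follows that $|V|\le81$, that
$|\partial V|\ge6$, and that $|\partial V|\ge10$ unless $|V|=1$.

Suppose that $\nu\phi_S\not\equiv0$. Then $S$ contains no unused bit. Given $X$
and the shares, the edge bits are uniform on an affine space. So the edge bits in
$S$ must be exactly the bits on some cut $\partial V$, where we take $V$ to be
empty in each uncut torus. Let $S'$ be the set of shares in $S$. Then
\begin{equation}\label{eq:phi}
\phi_S=(-1)^{b^*|V|+\sum_{e\in\partial V}g_e(\rho^*)}\;
\E\big[(-1)^{\sum_{a\in V}m_a+y_{S'}}\mid X,A\big].
\end{equation}
Given $X$ and $A$, the shares of different wires are independent, and those of
one wire are uniform subject to their sum. So if a wire does not occur in the
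equation of a cut torus, then $S$ contains all or none of its shares.

Thus $S$ is specified by at most $|S|/(12r)$ tori and wires, with $O_r(1)$
choices for each. Consequently $N_l=0$ for $0<l<12r$ and for $l>n'/10$.
Otherwise $N_l\le(O_r(W)/l)^{l/(12r)}\le(n'/l)^{l/(12r)}$. Since
$\binom{n'}l\ge(n'/l)^l$,
\begin{equation}\label{eq:count}
\sum_{l\ge l_0}\frac{N_l^2}{\binom{n'}l}\lesssim q^{-l_0}
\qquad\text{for }l_0\in\{12r,20r,40r\}.
\end{equation}

Now let $0<|S|<40r$. Then $0<|\partial V|<20$, and at most three tori are cut.
We may take $|V|\le243$, and $|V|=1$ if $|S|<20r$. The expectation in
\eqref{eq:phi} involves fewer than $T$ shares, so these shares are uniform and
independent of $X$. The expectation therefore depends on at most three bits of
$X$. Adding their blocks to $J$ in the definition of $\cN$ gives
\begin{equation}\label{eq:F}
\cN(\nu\phi_S)\le q^3\,\cN(F_V),\qquad\text{where }
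F_V=\nu\cdot(-1)^{b^*|V|+\sum_{e\in\partial V}g_e(\rho^*)} .
\end{equation}

\emph{Step 3: The sets $J$.}
Index the groups of both teams by $i$. Let $J_i$ be the part of $J$ in group
$i$, and let $e_i=\max(0,|J_i|-(k-s))\le s$. Call the group \emph{heavy} if
$e_i>0$. Any $k-s$ coordinates of a uniform point in a coset of $\ker\sigma$ are
uniform. So given $B$ and $(D,j,b)$, the vector $v_{J_i}$ has density at most
$q^{e_i}$, and it is uniform if the group is not heavy. For any single group,
this density averages to $1$ over $(j,b)$. Hence
$\E[\nu\mid D,v_J]\le q^{\sum e_i-\max e_i}$. For any $F$ with $|F|\le\nu$, this
gives
\[
\|\E[F\mid D,v_J]\|_2^4\le q^{2(\sum e_i-\max e_i)} .
\]
In the sum defining $\cN$, all choices within the non-heavy groups together
contribute a factor $(1+O_r(1/q))^{2t}=1+o(1)$. There are $q^{o(1)}$ choices for
each heavy group and its set $J_i$. We consider three cases.
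\begin{itemize}
\item \emph{At least two heavy groups.} The two heaviest together contribute a
factor $O_r(q^{-2(k-s)})$. Each further heavy group contributes $O_r(q^{2s-k})$.
So these sets $J$ contribute $\lesssim q^{-40r}$ to $\cN(F)$.

\item \emph{One heavy group.} Here $\E[\nu\mid D,v_J]=1$, so these sets
contribute $\lesssim q^{-20r}$. We can do better for $F=F_V$ with $|V|=1$. Let
$j'$ be the position of the heavy group. Given $B$, $D$, $v_J$ and $j'$, the bit
$b$ is uniform, and $j-b\in\{j',j'-1\}$. By \eqref{eq:top}, the sign in $F_V$
then averages to zero, unless $j'$ is within distance $1$ in $\Z_R$ of
$[0,4\Lambda+1]$ or of a point where $g$ changes. This exception has probability
$\lesssim1/R$. So $\|\E[F_V\mid D,v_J]\|_2^2\lesssim q^{-7r}$, and the
contribution is $\lesssim q^{-34r}$.

\item \emph{No heavy group.} Again $\E[\nu\mid D,v_J]=1$, so these sets
contribute $\lesssim1$. Given $B$, $D$ and $v_J$, the pair $(j,b)$ is uniform.
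For $F_V$ as in \eqref{eq:F}, the $20$-wise independence and \eqref{eq:top} give
$|\E[F_V\mid D,v_J]|\lesssim1/R$. So for $F=F_V$ the contribution is
$\lesssim q^{-28r}$.
\end{itemize}

\emph{Step 4: Conclusion.}
Only the first case contributes to $\cN(\nu-1)$, so
$\cN(\nu-1)\lesssim q^{-40r}$. By \eqref{eq:F} and Step~3,
\[
\cN(\nu\phi_S)\lesssim
\begin{cases}
q^{-28r}&\text{if }12r\le|S|<20r,\\
q^{-20r}&\text{if }20r\le|S|<40r,\\
1&\text{if }|S|\ge40r.
\end{cases}
\]
By \eqref{eq:count}, each of these ranges contributes $\lesssim q^{-40r}$ to
\eqref{eq:orbits}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tiny}}

Add $120r$ \emph{selector} blocks of $q$ independent variables each. Each is
distributed as $E^{-L}$, for a standard exponential $E$. Let $P$ be the product
law of $X$, $y$ and the selector variables. For $j\in[q]^{120r}$, let $z_j$ be
the monomial that takes the variable $j_a$ from the $a$th selector block. Draw
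independent relabelings $\gamma_j$, and let
\[
p=\sum_jz_j\cdot(p_A\circ\gamma_j).
\]
This polynomial has degree at most $159r+2$.

As $L\to\infty$, the largest $z_j$ determines the sign of $p$. All relabelings of
$A$ have the same volume, which lies between $2^{-o(n')}$ and $o(1)$. So the
truncated law converges in total variation to the following ideal law. The
underlying exponentials keep their distribution, and $(X,y)$ has density
$h_{\gamma_j}$, where the uniformly distributed index $j$ maximizes $z_j$. Since
$L$ is chosen last, it suffices to analyze the ideal law. We may also replace the
null law of $X$ by $P_0$, at a cost of $q^{-\omega(1)}$ per sample.

Take $m=q^{80r-C_1}$ samples, for a large absolute constant $C_1$, and condition
on their selector variables. With probability $1-o(1)$, no three samples share an
index $j$, and at most $q^{40r-C_1}$ pairs do. Samples with different indices are
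independent. By Lemma~\ref{lem:gadget}, an unpaired sample has exactly the null
law, and a pair has $\chi^2$-divergence $\lesssim q^{-40r}$ from it. Since
$1+\chi^2$ is multiplicative, the total variation distance is $o(1)$.

Finally, let $r=\lfloor(d-2)/159\rfloor$. The construction has $q^{1+o(1)}$
variables, so we can take $q=n^{1-o(1)}$ and pad with unused variables. Since
$80/159>0.503$, we have $m\ge n^{0.503d}$ for all large $d$.\qed

\end{document}
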